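# Minor tests and positive Laurent coordinates on every cell of the space of circular planar electrical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson showed that $\binom n2$ circular minors of the response matrix test whether a circular planar network with $n$ nodes is well connected. We extend this to every cell of the space of networks. A cell of dimension $m$ is defined by the positivity of $m$ circular minors and the vanishing of $\binom n2-m$ others. On the cell, every circular minor is a Laurent polynomial with nonnegative integer coefficients in the first $m$. The minors come from one adaptive procedure. With at most $\binom n2$ sign tests, which is optimal, it decides whether a matrix is a response matrix and finds its strand matching. This proves the two remaining conjectures of Kenyon and Wilson's paper and answers its closing question.

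## 1. Introduction

Fix $n\ge2$ and put $N=\binom n2$. Let $\mathrm{Sym}_n^0$ be the space of real symmetric $n\times n$ matrices with zero row sums, with indices read modulo $n$. The $N$ entries above the diagonal are coordinates on it. A **circular minor** of $L\in\mathrm{Sym}_n^0$ is a determinant
$$\det(L_{u_a,v_b})_{a,b=1}^d,$$
where $u_d,\dots,u_1,v_1,\dots,v_d$ are distinct and in cyclic order. These are the noninterlaced minors of [KW]. As there, response matrices have nonnegative off-diagonal entries.

The response matrices of circular planar networks with $n$ nodes form a set $\Omega_n\subset\mathrm{Sym}_n^0$. It is partitioned into **cells** according to which circular minors vanish. On the top cell, which corresponds to well-connected networks, none vanishes. Each cell is the set $C(G)$ of response matrices of a minimal graph $G$. It is labelled by the **strand matching** of $G$, which pairs the $2n$ stubs of the medial graph. Node $i$ has stubs $2i-1$ and $2i$.

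### Previous results

Kenyon and Wilson [KW] proved that the top cell is defined by the positivity of $N$ central minors. They showed that every circular minor is both a Laurent polynomial and a subtraction-free rational function in these. They proved that the Laurent coefficients are nonnegative for contiguous minors, and Lai [La] extended this to semicontiguous minors. Alman, Lian and Tran [ALT] found many more tests for the top cell. Bychkov, Guterman and Kazakov [BGK] related the central minors to the cluster structure of $\mathrm{Gr}(n-1,2n)$.

For a standard network with $m$ edges, [KW] tests positivity of the conductances with $m+1$ Pfaffians. That paper poses three problems about general cells.

* **Conjecture 1.** For a minimal network with $m$ edges, positivity can be tested with $m$ circular minors.
* **Conjecture 2.** For such a network there are $m$ circular minors in which every nonzero circular minor is both a Laurent polynomial and a positive function.
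* **Question** [KW, §5]. Can the strand matching of any response matrix be found with at most $\binom n2$ positivity tests?

Jain [J] obtained minor tests in some special cases. In [BGK] it is left open whether every cell of codimension $r$ is defined by $N-r$ positive and $r$ vanishing circular minors; the tests obtained there for lower cells are not minimal. For ordinary totally nonnegative matrices, the analogous description of cells is due to Launois and Lenagan [LL].

### New results

**Theorem 1.** There is an explicit adaptive procedure which, given any $L\in\mathrm{Sym}_n^0$, asks for the signs of at most $N$ circular minors. It rejects $L$ if $L\notin\Omega_n$, and otherwise returns the strand matching of its cell.

Every procedure that determines the cell by querying circular minors needs $N$ queries in the worst case, even if $L$ is known to lie in $\Omega_n$.

For $L\in\Omega_n$ each query is a positivity test, so this answers the Question.

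**Theorem 2.** Let $G$ be a minimal graph with $m$ edges. The procedure queries the same $N$ minors at every point of $C(G)$. Exactly $m$ of them, the **base minors**, are positive on $C(G)$, and the others vanish there.

* **(a)** A matrix in $\mathrm{Sym}_n^0$ lies in $C(G)$ if and only if the $m$ base minors are positive and the other $N-m$ queried minors vanish.
* **(b)** The base minors give a homeomorphism $C(G)\to\mathbb R_{>0}^m$. On $C(G)$, every circular minor is a Laurent polynomial in the base minors with nonnegative integer coefficients.
* **(c)** Give the edges of $G$ real weights for which the interior block of the Laplacian is invertible, so that the response matrix is defined. All the weights are positive if and only if the $m$ base minors are positive.

Part (a) solves the problem stated in [BGK], and part (c) is Conjecture 1. Part (b) is stronger than Conjecture 2, since a subtraction-free Laurent polynomial can have negative coefficients. In [KW] the signs of the coefficients were left open even for the top cell.

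**Method.** We unroll $L$ onto a strip and reveal its entries one at a time, from the middle outwards. At each step a single minor controls all the new inequalities. This stratification is modelled on Deodhar decompositions and Le-diagrams [MR, Po], and on [LL]. The Laurent property comes from running the same rank computation over all fields. Nonnegativity of the coefficients uses the dual canonical basis, adapting an argument of Hernandez and Leclerc [HL].

### Standard facts about networks

We use the following.

* **(N1)** $\Omega_n$ is the set of $L\in\mathrm{Sym}_n^0$ whose circular minors are all nonnegative [CIM].
* **(N2)** For a minimal graph $G$ with $m$ edges, the map from conductances to response matrices is a homeomorphism from $\mathbb R_{>0}^m$ onto a cell $C(G)$. Its inverse is given by rational functions. Every cell arises in this way [CIM, CGV].
* **(N3)** The top cell is dense in $\Omega_n$ [CdV, ALT].
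* **(N4)** (Cut-point lemma [CM, Chapter 9].) Let $G$ be minimal and $L\in C(G)$. Split the stubs into two arcs. Let $X$ be the set of nodes with both stubs in the first arc, and $X'$ the set with both stubs in the second. Then exactly $|X|-\operatorname{rk}L_{X',X}$ strands have both ends in the first arc.

In [CM] the rank in (N4) appears as the largest size of a connection between $X$ and $X'$. The two agree because a circular minor is nonzero exactly when the corresponding connection exists [CIM].

## 2. The procedure

### 2.1 The strip

Elements of $\mathbb Z^2$ are called **boxes**. We draw them as matrix positions and order them componentwise. A set of boxes is **convex** if it contains every box lying between two of its members in this order. A **rectangle** is a product of two intervals. Put
$$\Sigma=\{(i,j):0<i+j<n\},\qquad A_{ij}=L_{-i,j}\quad\text{for }(i,j)\in\Sigma .$$

A **minor in** $W\subseteq\Sigma$ is a determinant $[I|J]=\det A_{I,J}$ with $I\times J\subseteq W$. Rows and columns are taken in increasing order, and $[\emptyset|\emptyset]=1$. We abbreviate $I\cup\{i\}$ to $Ii$ or $iI$.

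If $I=\{i_1<\dots<i_d\}$ and $J=\{j_1<\dots<j_d\}$, then $I\times J\subseteq\Sigma$ means
$$-i_d<\dots<-i_1<j_1<\dots<j_d<n-i_d. \tag{1}$$
So the minors in $\Sigma$ are exactly the circular minors.

The **label** of $(i,j)$ is the unordered pair $\{-i,j\}$ modulo $n$. The glide reflection
$$\gamma(i,j)=(-j,\,n-i)$$
preserves $\Sigma$, labels, ranks and the values of minors. It reverses the order and exchanges rows with columns. The boxes with a given label form one free orbit of $\langle\gamma\rangle$.

List the $N$ labels as $\{p_k,q_k\}$, with integer representatives $p_k<q_k\le p_k+n/2$, so that $q_k-p_k$ is weakly decreasing in $k$. Break ties arbitrarily. Put
$$x_k=L_{p_k,q_k},\qquad c_k=(-p_k,q_k).$$
Boxes with the $k$th label have **time** $k$. Let $\Sigma_k$ be the set of boxes of $\Sigma$ of time at most $k$. The time of a nonempty rectangle in $\Sigma$ is the largest time of its boxes.

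**Lemma 2.1.**

1. Distinct boxes of a rectangle in $\Sigma$ have distinct times.
2. The set $\Sigma_k$ is convex, and $c_k$ is a minimal element of it.
3. A rectangle of time $k$ is carried by a unique power of $\gamma$ to one with top-left box $c_k$. All its other boxes lie in $\Sigma_{k-1}$.

*Proof.* Part 1 follows from (1).

The two nodes in the label of $(i,j)$ are at circular distance $d(i,j)=\min(i+j,\,n-i-j)$, and larger distance means earlier time. If $c<c'<c''$ in $\Sigma$, then $d(c')>\min(d(c),d(c''))$. This gives convexity. A box of $\Sigma$ smaller than $c_k$ has $i+j<q_k-p_k\le n/2$, and hence a later time. This proves part 2.

For part 3, move the unique box of time $k$ to $c_k$ and use minimality. ∎

### 2.2 Spanning and critical rectangles

A rectangle $[i_0,i_1]\times[j_0,j_1]$ of time $k$ is **spanning** if neither $(i_0-1,j_0-1)$ nor $(i_1+1,j_1+1)$ lies in $\Sigma_k$. This notion is $\gamma$-invariant. Rectangles with no rows or no columns count as spanning, with time $0$ and rank $0$.

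When discussing time $k$, we translate coordinates so that $c_k=(0,0)$. Then
$$Y_k=\{c\in\Sigma_k:c\ge c_k\}$$
is a finite Young diagram, and $Y_k\setminus\{c_k\}\subseteq\Sigma_{k-1}$. The spanning rectangles of time $k$ with top-left box $c_k$ form the set
$$\mathcal V_k=\{R_{a,b}=[0,a]\times[0,b]\ :\ (a,b)\in Y_k,\ (a+1,b+1)\notin Y_k\}.$$
Their corners $(a,b)$ form the rim of $Y_k$. The rim is a path from a box with $b=0$ to a box with $a=0$. Each step increases $b$ by one or decreases $a$ by one.

For $R\in\mathcal V_k$, let $R^{\rm r}$, $R^{\rm c}$ and $R^{\rm rc}$ be obtained by deleting the first row, the first column, and both.

**Lemma 2.2.** These three rectangles are spanning and have time less than $k$.

*Proof.* They lie in $\Sigma_{k-1}$ and, if nonempty, have the same bottom-right box as $R$. The boxes diagonally preceding their top-left boxes are $(0,-1)$, $(-1,0)$ and $(0,0)$. None of these lies in $\Sigma_{k-1}$, because $c_k$ has time $k$ and is minimal in $\Sigma_k$. ∎

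In the rest of this subsection, $x_1,\dots,x_k$ may lie in any field. Write the matrix on $R\in\mathcal V_k$ as
$$\begin{pmatrix}x_k&u\\ v&B\end{pmatrix},$$
and put
$$\alpha=\operatorname{rk}R^{\rm c}-\operatorname{rk}R^{\rm rc},\qquad \beta=\operatorname{rk}R^{\rm r}-\operatorname{rk}R^{\rm rc}. \tag{2}$$
Both numbers are $0$ or $1$. We have $\alpha=0$ exactly when $u$ is in the row space of $B$, and $\beta=0$ exactly when $v$ is in its column space. Call $R$ **critical** if $\alpha=\beta=0$.

**Lemma 2.3.**

1. If $R$ is not critical, then $\operatorname{rk}R=\operatorname{rk}B+\alpha+\beta$.
2. If $R$ is critical, write $u=\lambda B$ and $v=B\eta$. The scalar $\ell=u\eta=\lambda v$ is independent of $\lambda$, of $\eta$, and of the critical rectangle $R\in\mathcal V_k$. The rank of $R$ is $\operatorname{rk}B$ if $x_k=\ell$, and $\operatorname{rk}B+1$ otherwise. If $I$ and $J$ index a row basis and a column basis of $B$, then $[I|J]\ne0$ and
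$$[0I|0J]=[I|J]\,(x_k-\ell). \tag{3}$$

*Proof.* If $\alpha=1$, the first row of $R$ is independent of the other rows, so $\operatorname{rk}R=\operatorname{rk}B+\beta+1$. The case $\beta=1$ is the transpose.

In the critical case $u\eta=\lambda B\eta=\lambda v$, so $\ell$ is independent of both choices. Now let $R_{a,b}$ and $R_{a',b'}$ be critical, labelled so that $a'\le a$ and $b\le b'$. Take $\eta$ for the first and $\lambda$ for the second. Both values of $\ell$ equal $\lambda A_{[1,a'],[1,b]}\eta$.

Row and column operations turn $R$ into $\operatorname{diag}(x_k-\ell,B)$, which gives its rank. A row basis and a column basis of a matrix always meet in an invertible submatrix. Choosing $\eta$ supported on $J$ and clearing the first column gives (3). ∎

### 2.3 The steps

For each spanning rectangle $R$, the procedure records a number $r(R)$, a set $I(R)$ of its rows and a set $J(R)$ of its columns. For empty rectangles the record is $0,\emptyset,\emptyset$. For $k=1,\dots,N$ it does the following.

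1. For each $R\in\mathcal V_k$, compute $\alpha,\beta$ from (2), using $r$ in place of the rank. If no $R$ has $\alpha=\beta=0$, **reject**.
2. Among the $R$ with $\alpha=\beta=0$, choose one by a fixed rule, say fewest boxes and then fewest rows. With $I=I(R^{\rm rc})$ and $J=J(R^{\rm rc})$, put
$$E_k=[I|J],\qquad D_k=[0I|0J].$$
3. **Query the sign of $D_k$.** If it is negative, **reject**. Otherwise call the sign $\epsilon_k\in\{0,1\}$.
4. For every $R\in\mathcal V_k$, put
$$r(R)=r(R^{\rm rc})+\begin{cases}\epsilon_k&\text{if }\alpha=\beta=0,\\ \alpha+\beta&\text{otherwise.}\end{cases}$$
Let $I(R)$ be $I(R^{\rm r})$, with row $0$ added if $r(R)>r(R^{\rm r})$. Let $J(R)$ be $J(R^{\rm c})$, with column $0$ added if $r(R)>r(R^{\rm c})$. Transport these records by $\gamma$ to all spanning rectangles of time $k$.

**Output.** Start with the matching of stubs $h\leftrightarrow h+n$ modulo $2n$. For each $k$ with $\epsilon_k=0$, in increasing order, conjugate the matching by the transposition of the stubs $p_k+q_k-1$ and $p_k+q_k$. Return the result.

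By Lemma 2.2, each step uses only earlier records. These depend on $L$ only through the answers $\epsilon_j$. Since $|\mathcal V_k|<2n$, the bookkeeping takes time polynomial in $n$. Expanding the determinant gives
$$D_k=E_kx_k+F_k,\qquad E_k,F_k\in\mathbb Z[x_1,\dots,x_{k-1}]. \tag{4}$$

**Example.** Take the matrix with $n=5$ from [KW, §3.2]:
$$L=\begin{pmatrix}-100&40&45&10&5\\40&-88&36&8&4\\45&36&-99&12&6\\10&8&12&-40&10\\5&4&6&10&-25\end{pmatrix}.$$
The first five queries are the entries $L_{i,i+2}$, which are positive. The last five are
$$L_{i,i+1}L_{i-1,i+2}-L_{i,i+2}L_{i-1,i+1}\qquad(i=1,\dots,5),$$
with values $60,0,0,390,0$. So the cell has dimension $7$. The transpositions are $(4\;5)$, $(6\;7)$ and $(10\;1)$. The output is $\{1,4\},\{2,6\},\{3,8\},\{5,9\},\{7,10\}$, as in [KW].

## 3. The Laurent property

Call a word $\epsilon\in\{0,1\}^k$ **admissible** if the procedure, given these answers, completes $k$ steps without rejecting. For a field $K$, say that $x\in K^k$ has **type** $\epsilon$ if, for every $j\le k$, we have $D_j(x)\neq0$ exactly when $\epsilon_j=1$.

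**Proposition 3.1.** Let $\epsilon$ be admissible of length $k$, and let $x$ have type $\epsilon$ over any field. For every spanning rectangle $R$ of time at most $k$, the rank of $R$ is $r(R)$, and $I(R)$ and $J(R)$ index a row basis and a column basis. If the procedure goes on to define $E_{k+1}$, then $E_{k+1}(x)\ne0$.

*Proof.* Use induction on $k$. The records of time less than $k$ are correct, so step $k$ computes the true values of $\alpha$ and $\beta$. By (3), $\epsilon_k=1$ exactly when $x_k\ne\ell$. Lemma 2.3 now shows that the new numbers $r(R)$ are the ranks.

A row basis of $R^{\rm r}$ extends to one of $R$ by adding row $0$ exactly when the rank increases. The same holds for columns. So $I(R)$ and $J(R)$ are bases. Finally, $E_{k+1}$ is the minor on a row basis and a column basis of a spanning rectangle of time at most $k$, so it is nonzero. ∎

By (4), the same induction shows that points of each admissible type exist. In particular $|I(R)|=|J(R)|$ always holds, so the procedure is well defined.

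For an admissible word $\epsilon$, introduce a variable $y_j$ for each $j$ with $\epsilon_j=1$. Put $y_j=0$ when $\epsilon_j=0$, and let
$$\Lambda_\epsilon=\mathbb Z[\,y_j^{\pm1}:\epsilon_j=1\,].$$

**Proposition 3.2.** There is a tuple $\xi=(\xi_1,\dots,\xi_k)\in\Lambda_\epsilon^k$ with $D_j(\xi)=y_j$ for all $j\le k$. Each $E_j(\xi)$ is a Laurent monomial up to sign. For any nonzero real values of the variables, $\xi(y)$ is the only real solution of the equations $D_j(x)=y_j$.

*Proof.* Let $\epsilon'=(\epsilon_1,\dots,\epsilon_{k-1})$, and suppose that $\xi'=(\xi_1,\dots,\xi_{k-1})$ has been constructed. Let $\mathfrak m$ be any maximal ideal of $\Lambda_{\epsilon'}$. The variables are units, so the image of $\xi'$ over the field $\Lambda_{\epsilon'}/\mathfrak m$ has type $\epsilon'$. Proposition 3.1 gives $E_k(\xi')\notin\mathfrak m$.

Thus $E_k(\xi')$ is a unit of $\Lambda_{\epsilon'}$, that is, a Laurent monomial up to sign. Put
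$$\xi_k=\frac{y_k-F_k(\xi')}{E_k(\xi')}.$$
The equation $D_k(\xi)=y_k$ and the uniqueness statement both follow from (4). ∎

## 4. One minor controls each new entry

In this section $x_1,\dots,x_k$ are real and $c_k=(0,0)$. Minors in $\Sigma_{k-1}$ are called **old**. The letters $I,J$ denote sets of positive integers. We write $u_J=A_{0,J}$ and $v_I=A_{I,0}$.

We use two standard identities, the condensation and jaw moves of [KW]. For $|I|=|J|$, $i\notin I$ and $j\notin J$,
$$[0I|0J]\,[Ii|Jj]=[0Ii|0Jj]\,[I|J]+[0I|Jj]\,[Ii|0J]. \tag{5}$$
For $|I|=|J|+1$ and $0<j<j'$ outside $J$,
$$[0I|0Jj']\,[I|Jj]=[0I|0Jj]\,[I|Jj']+[0I|Jjj']\,[I|0J]. \tag{6}$$
The first is the Desnanot–Jacobi identity, and the second is a three-term Plücker relation. Inside $Y_k$, the last term of each is a product of old minors.

**Lemma 4.1.** Suppose that all old minors are nonnegative.

* **(a)** If all minors in $Y_k$ are nonnegative, then no $R\in\mathcal V_k$ has $\alpha=\beta=1$, and some $R\in\mathcal V_k$ is critical.
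* **(b)** Suppose that some $R\in\mathcal V_k$ is critical, and let $[0I|0J]$ be a minor in $Y_k$. If $[I|J]=0$, then $[0I|0J]=0$. Otherwise
$$[0I|0J]=[I|J]\,(x_k-\ell+\sigma),$$
where $\sigma$ is a possibly empty sum of Laurent monomials in nonzero old minors. The expression for $\sigma$ depends only on $I$, $J$ and on which old minors vanish.

*Proof.* Consider pairs $(I,J)$ of nonempty sets with $I\times J\subseteq Y_k$, not necessarily of equal size. Call such a pair **bad** if $u_J$ is outside the row space of $A_{I,J}$ and $v_I$ is outside its column space. We begin with two observations.

**(i)** *If $|I|=|J|$ and $[I|J]=0\ne[0I|0J]$, then $(I,J)$ is bad.*

Indeed, $A_{0I,J}$ and $A_{I,0J}$ have rank $|I|$, whereas $A_{I,J}$ has smaller rank.

**(ii)** *Every bad pair contains a square pair $(I',J')$ such that $A_{I',J'}$ has corank one and $[0I'|0J']<0$.*

Take a row basis $I_0$ and a column basis $J_0$ of $A_{I,J}$. Badness provides $i\in I$ and $j\in J$ such that $[0I_0|J_0j]$ and $[I_0i|0J_0]$ are nonzero, hence positive. Also $[I_0|J_0]>0$ and $[I_0i|J_0j]=0$. So (5) gives $[0I_0i|0J_0j]<0$.

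*Proof of (a).* By (ii) there are no bad pairs, so $\alpha=\beta=1$ never occurs. At the start of the rim $\alpha=0$, and at its end $\beta=0$. If no rectangle is critical, some step along the rim therefore changes $(\alpha,\beta)$ from $(0,1)$ to $(1,0)$.

Suppose this step adds a column. Since $\beta$ drops, the rank of $B$ increases by one. The rank of $\binom uB$ increases by at most one, so $\alpha$ cannot increase. This is a contradiction. If the step deletes a row, read it backwards and use the transposed argument.

*Proof of (b).* Let $R_{a,b}$ be critical. Since $(a+1,b+1)\notin Y_k$, every pair with $I\times J\subseteq Y_k$ satisfies
$$I\subseteq[1,a]\quad\text{or}\quad J\subseteq[1,b].$$
The statement is symmetric under transposition, so for any given pair we may assume $I\subseteq[1,a]$. Criticality then gives
$$v_I\in\operatorname{span}\{A_{I,j}:1\le j\le b\}. \tag{7}$$

*The singular case.* By (i), it suffices to show that there is no bad pair. Suppose $(I,J)$ is a bad pair that is minimal under inclusion, with $I\subseteq[1,a]$. By (i) and (ii), $A_{I,J}$ is square of corank one, and $[0I|0J]<0$.

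Let $\kappa$ span the kernel of $A_{I,J}$. Then $u_J\kappa\ne0$, so $(I,\operatorname{supp}\kappa)$ is bad. By minimality $\kappa$ has full support. The same holds for the left kernel. Put
$$i'=\max I,\qquad j'=\max J,\qquad I_0=I\setminus\{i'\},\qquad J_0=J\setminus\{j'\}.$$
Then $I_0$ is a row basis and $J_0$ is a column basis of $A_{I,J}$.

By (7) and badness, some column $A_{I,j}$ with $1\le j\le b$ is outside the column space of $A_{I,J}$. Hence $j\notin J$ and $[I|J_0j]>0$. If $j<j'$, then (6) gives
$$[0I|0J]\,[I|J_0j]=[0I|J_0jj']\,[I|0J_0]\ge0,$$
which is false. So $j'<j\le b$.

In particular $J\subseteq[1,b]$, so the transposed argument also applies. It gives $i$ with $i'<i\le a$ and $[I_0i|J]>0$. Now $Ii\times Jj\subseteq[1,a]\times[1,b]$. The Desnanot–Jacobi identity for rows $i'<i$ and columns $j'<j$ gives
$$[Ii|Jj]\,[I_0|J_0]=[I|J]\,[I_0i|J_0j]-[I|J_0j]\,[I_0i|J]<0.$$
The left side is a product of old minors, a contradiction.

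*The nonsingular case.* For $[I|J]>0$ put
$$\rho(I,J)=\frac{[0I|0J]}{[I|J]}=x_k-u_JA_{I,J}^{-1}v_I.$$
Again assume $I\subseteq[1,a]$. We first remove the columns beyond $b$. Let $j'\in J$ with $j'>b$, and put $J_0=J\setminus\{j'\}$.

If $[I|J_0j]>0$ for some $j\in[1,b]\setminus J$, then (6) gives
$$\rho(I,J)=\rho(I,J_0j)+\frac{[0I|J_0jj']\,[I|0J_0]}{[I|J]\,[I|J_0j]}.$$
Otherwise every column $A_{I,j}$ with $1\le j\le b$ lies in the span of the columns indexed by $J_0$. By (7), so does $v_I$. Hence the $j'$ coordinate of $A_{I,J}^{-1}v_I$ is zero. Choose $I_0\subset I$ with $[I_0|J_0]>0$; then $\rho(I,J)=\rho(I_0,J_0)$.

Either move reduces the number of columns beyond $b$. We thus reach a pair inside $[1,a]\times[1,b]$. As long as $|I|$ is less than the rank of that rectangle, it has a row $i$ and a column $j$ with $[Ii|Jj]>0$. Then (5) gives
$$\rho(I,J)=\rho(Ii,Jj)+\frac{[0I|Jj]\,[Ii|0J]}{[I|J]\,[Ii|Jj]}.$$
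When $|I|$ reaches the rank, $\rho=x_k-\ell$ by (3).

Add these identities and discard the zero terms. Every choice made, including that of $R_{a,b}$, can be made from the vanishing pattern of the old minors. ∎

## 5. Recognition of cells

For an admissible word $\epsilon$ of length $k$, put
$$C_\epsilon=\{x\in\mathbb R^k:\operatorname{sign}D_j(x)=\epsilon_j\text{ for all }j\le k\}.$$
By Proposition 3.2, $\xi$ is a homeomorphism from the positive orthant onto $C_\epsilon$. Its inverse is given by the minors $D_j$ with $\epsilon_j=1$.

**Proposition 5.1.**

1. On $C_\epsilon$, each minor in $\Sigma_k$ is either identically zero or a subtraction-free rational function of the variables $y_j$. In the second case it is positive throughout $C_\epsilon$.
2. If all minors in $\Sigma_k$ are nonnegative at $x\in\mathbb R^k$, then $x\in C_\epsilon$ for some admissible $\epsilon$.

*Proof.* Use induction on $k$, the case $k=0$ being trivial.

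For part 1, the old minors are nonnegative on $C_\epsilon$ and have a constant vanishing pattern. By Proposition 3.1, the rectangle chosen at step $k$ is critical, and $x_k-\ell=y_k/E_k$. By Lemma 2.1, every minor in $\Sigma_k$ that is not old is a $\gamma$-translate of a minor $[0I|0J]$ in $Y_k$. Lemma 4.1(b) shows that this minor is identically zero, or is given on all of $C_\epsilon$ by one subtraction-free expression in nonzero old minors and, if $\epsilon_k=1$, in $y_k$.

For part 2, the point $(x_1,\dots,x_{k-1})$ lies in some $C_{\epsilon'}$. By Lemma 4.1(a) and Proposition 3.1, step $k$ finds a critical rectangle. Since $D_k(x)\ge0$, that step does not reject. ∎

Take $k=N$. By Proposition 5.1 and (N1), the procedure accepts exactly the matrices in $\Omega_n$, and each $C_\epsilon$ lies in a single cell. Two different admissible words give different cells: at the first place where they differ, the same minor is positive for one and zero for the other. Hence **the sets $C_\epsilon$ are exactly the cells**.

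If $C_\epsilon=C(G)$ and $G$ has $m$ edges, then $\epsilon$ has exactly $m$ ones, by (N2) and invariance of dimension. This proves the opening assertions of Theorem 2 and part (a). Circular minors are integer polynomials in the $x_k$, so Proposition 3.2 gives part (b) apart from the signs of the coefficients. Together with Proposition 5.1, this already proves Conjecture 2.

**Proof of Theorem 2(c).** Positive weights give positive base minors. For the converse, let $U\subseteq\mathbb R^m$ be the open set of weightings with invertible interior block. The response matrix $L(\omega)$ is a rational function of $\omega\in U$. The $N-m$ minors that vanish on $C(G)$ vanish at $L(\omega)$ for all positive $\omega$, and hence for all $\omega\in U$.

Suppose the base minors are positive at $L(\omega_0)$. By part (a), $L(\omega)\in C(G)$ for all $\omega$ near $\omega_0$. Let $\Phi:C(G)\to\mathbb R_{>0}^m$ be the continuous rational inverse from (N2). The identity $\Phi(L(\omega))=\omega$ holds on the positive orthant, so it is an identity of rational functions. It therefore holds on a dense subset of a neighbourhood of $\omega_0$, and by continuity at $\omega_0$. Thus $\omega_0$ is positive. ∎

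**The lower bound in Theorem 1.** Run any procedure on $L=0$. If it makes fewer than $N$ queries, some entry $L_{pq}=L_{qp}$ is never queried as a $1\times1$ minor. For the network consisting of the single edge $pq$, this entry is the only nonzero circular minor of positive size. That network gives the same answers but lies in a different cell. ∎

It remains to prove that the Laurent coefficients are nonnegative and that the output is the strand matching.

## 6. Nonnegativity of the coefficients

The real polynomial ring in the entries $z_{ij}$ of a square matrix has a **dual canonical basis** $\mathbf B$. It consists of the nonzero Kazhdan–Lusztig immanants of submatrices, with repeated rows and columns allowed [Sk]. We use three known properties.

* **(B1)** The basis contains $1$ and all minors. It is indexed by monomials. The element indexed by a monomial $M$ equals $M$ plus a linear combination of monomials obtained from $M$ by one or more substitutions $z_{ij}z_{i'j'}\mapsto z_{ij'}z_{i'j}$ with $i<i'$ and $j<j'$ [Br, Sk].
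* **(B2)** A product of basis elements is a nonnegative linear combination of basis elements. This is Lusztig's positivity theorem [Lu, Theorem 14.4.13]; see [Br, §6] for the matrix ring.
* **(B3)** Every basis element is nonnegative on totally nonnegative matrices [RS].

Fix a cell $C_\epsilon$ of dimension $m$. Let $P=\mathbb R[z_c:c\in\Sigma]$, with an independent variable for every box. Define a homomorphism
$$\varphi:P\to\Lambda_\epsilon\otimes\mathbb R,\qquad \varphi(z_c)=\xi_k\quad\text{if }c\text{ has time }k.$$
In this section, minors in $\Sigma$ are regarded as elements of $P$. We must show that $\varphi(\Delta)$ has nonnegative coefficients for every such minor $\Delta$.

**Lemma 6.1.** Let $W$ be the intersection of $\Sigma$ with a finite square, and let $\mathbf B$ be the dual canonical basis for that square. Put $P_W=\mathbb R[z_c:c\in W]$. Then $\mathbf B_W=\mathbf B\cap P_W$ is a basis of $P_W$. For each $b\in\mathbf B_W$, the function $\varphi(b)$ is nonnegative on $\mathbb R_{>0}^m$.

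*Proof.* The set $W$ is convex, so the substitutions in (B1) preserve $P_W$. They also preserve degree, and they strictly decrease the sum of the products $ij$ over the factors of a monomial. By unitriangularity, the basis elements indexed by monomials of $P_W$ form a basis of $P_W$.

Next we show that an array on a convex subset $W$ of the square, with all minors in $W$ positive, extends to a totally positive matrix. We add one box at a time. If some box of the square outside $W$ is smaller than a box of $W$, add a maximal such box. Otherwise add a minimal box of the complement. In either case the new set is convex, and the new box is minimal or maximal in it. So every new minor has that box as its top-left or bottom-right corner, with a positive cofactor. A sufficiently large entry makes all the new minors positive.

By (B3), each $b\in\mathbf B_W$ is therefore nonnegative on the array $A$ of any matrix in the top cell. By (N3), this holds throughout $\Omega_n$, and in particular on $C_\epsilon$. ∎

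Let $\mathcal M\subset P$ be the multiplicative monoid generated by the minors whose image under $\varphi$ is a Laurent monomial. Let $\mathcal I\subset P$ be the ideal generated by the minors whose image is zero.

**Lemma 6.2.** For every $f\in P$ there is $\mu\in\mathcal M$ with $\mu f\in\operatorname{span}\mathcal M+\mathcal I$.

*Proof.* The elements $f$ with this property form a subalgebra $P'$ containing $\mathcal M$ and $\mathcal I$. Moreover, if $\mu\in\mathcal M$ and $\mu f\in P'$, then $f\in P'$.

We show that $z_c\in P'$ by induction on the time $k$ of $c$. Transport the minors $D_k$ and $E_k$ from $c_k$ to $c$ by a power of $\gamma$. As in (4), this gives an identity
$$\widetilde D=\widetilde E z_c+\widetilde F$$
in $P$, where $\widetilde F$ involves only variables of earlier time. We have $\widetilde D\in\mathcal M\cup\mathcal I$, since $\varphi(\widetilde D)=y_k$.

By Proposition 3.2, $\varphi(\widetilde E)$ is a Laurent monomial up to sign. The sign is positive by Proposition 5.1, so $\widetilde E\in\mathcal M$. By induction $\widetilde Ez_c\in P'$, and hence $z_c\in P'$. ∎

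**End of the proof of Theorem 2(b).** Given a minor $\Delta$, use Lemma 6.2 to write
$$\mu\Delta=\sum_i a_i\mu_i+\sum_j g_j\Delta_j. \tag{8}$$
Here $\mu,\mu_i\in\mathcal M$, $a_i\in\mathbb R$, $g_j\in P$, and the $\Delta_j$ are minors with $\varphi(\Delta_j)=0$. Choose $W$ as in Lemma 6.1, large enough to contain every variable involved.

Define a linear map $\psi:P_W\to\Lambda_\epsilon\otimes\mathbb R$ on the basis $\mathbf B_W$ by
$$\psi(b)=\begin{cases}\varphi(b)&\text{if $\varphi(b)$ is a positive multiple of a Laurent monomial,}\\0&\text{otherwise.}\end{cases}$$

*Claim.* Let $f=\sum n_b b\in P_W$ with all $n_b\ge0$. If $\varphi(f)$ is zero or a Laurent monomial, then $\psi(f)=\varphi(f)$.

Indeed, Lemma 6.1 gives $0\le n_b\varphi(b)\le\varphi(f)$ on the positive orthant. If $\varphi(f)=0$, every term vanishes. Otherwise $n_b\varphi(b)/\varphi(f)$ is a Laurent polynomial that is bounded on the orthant. It is constant in each variable separately, and hence is a nonnegative constant. In both cases $n_b\psi(b)=n_b\varphi(b)$ for every $b$. This proves the claim.

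By (B1) and (B2), the claim applies to each $\mu_i$, and to $b\Delta_j$ for each $b\in\mathbf B_W$. Expanding the $g_j$ in the basis, we see that $\psi$ and $\varphi$ agree on the right side of (8). Therefore
$$\varphi(\mu)\,\varphi(\Delta)=\psi(\mu\Delta).$$
The element $\mu\Delta$ is a product of minors, so it is a nonnegative combination of $\mathbf B_W$. By the definition of $\psi$, the right side has nonnegative coefficients. Since $\varphi(\mu)$ is a Laurent monomial, so does $\varphi(\Delta)$. The coefficients are integers by Proposition 3.2. ∎

## 7. The output is the strand matching

Fix $L\in C_\epsilon$ and put $\delta_k=p_k+q_k$. Let $\tau_\delta$ be the permutation of $\mathbb Z$ that exchanges $h-1$ and $h$ for every $h\equiv\delta\pmod{2n}$. Define $w_0=\mathrm{id}$ and
$$w_k=\begin{cases}w_{k-1}&\text{if }\epsilon_k=1,\\ \tau_{\delta_k+n}\,w_{k-1}\,\tau_{\delta_k}&\text{if }\epsilon_k=0.\end{cases}$$
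When $\epsilon_k=0$, the map $h\mapsto w_k(h)+n$ is the conjugate of $h\mapsto w_{k-1}(h)+n$ by $\tau_{\delta_k}$. So the output is the reduction modulo $2n$ of $f(h)=w_N(h)+n$, and $f(f(h))=h+2n$.

### Pipes

Use the original coordinates on $\Sigma$, and draw box $(i,j)$ as the unit square with opposite corners $(i-1,j-1)$ and $(i,j)$. Call $\gamma^ec_k$ **upper** for even $e$ and **lower** for odd $e$. Upper boxes have $i+j\le n/2$, and lower boxes have $i+j\ge n/2$. So a lattice path $\mathcal P_0=\mathcal Q_0$, running along the strip from southwest to northeast, separates them.

Obtain $\mathcal P_k$ by moving $\mathcal P_{k-1}$ across the upper boxes of time $k$. Obtain $\mathcal Q_k$ by moving $\mathcal Q_{k-1}$ across the lower ones. Our ordering of the labels ensures that these are again lattice paths. The boxes between them form $\Sigma_k$.

On each path, **vertex $s$** is the vertex $(a,b)$ with $b-a=s$, and **edge $s$** joins vertices $s$ and $s+1$. Step $k$ moves the vertices of $\mathcal P_{k-1}$ congruent to $\delta_k$, and those of $\mathcal Q_{k-1}$ congruent to $\delta_k+n$, modulo $2n$.

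In each box of time $j$, draw two segments joining midpoints of sides.

* If $\epsilon_j=1$, join top to right and left to bottom.
* If $\epsilon_j=0$, join top to bottom and left to right.

The segments form pipes that move weakly down and to the right. The pipe starting at edge $h$ of $\mathcal P_k$ reaches $\mathcal Q_k$ at edge $w_k(h)$. A common edge of the two paths counts as a pipe of length zero. Put
$$\nu_k(s,t)=\#\{h\ge s:w_k(h)<t\},\qquad \nu'_k(s,t)=\#\{h<s:w_k(h)\ge t\}.$$
Then $\nu_k-\nu_k'=t-s$. This holds for the identity permutation and is preserved by multiplying by any $\tau_\delta$ on either side.

**Lemma 7.1.** Let $(a,b)$ be vertex $s$ of $\mathcal P_k$, and let $(a',b')$ be vertex $t$ of $\mathcal Q_k$. Suppose $a\le a'$ and $b\le b'$, and put $R=[a+1,a']\times[b+1,b']$. Then
$$\nu_k(s,t)=(b'-b)-\operatorname{rk}R.$$

*Proof.* The assertion is equivalent to $\nu'_k(s,t)=(a'-a)-\operatorname{rk}R$. The glide $\gamma$ exchanges the two paths, exchanges rows with columns, and exchanges $\nu$ with $\nu'$. So the assertion is $\gamma$-invariant.

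If $R$ is empty, we may thus assume $b=b'$. A pipe counted by $\nu_k(s,t)$ would have to join two distinct vertical edges on the vertical line through $(a,b)$. But a pipe leaving a vertical edge moves strictly to the right. So $\nu_k(s,t)=0$, as required. This covers $k=0$, and we continue by induction.

If $R$ is nonempty and has no box of time $k$, neither vertex moved at step $k$. Then $\nu_k(s,t)=\nu_{k-1}(s,t)$, and we are done.

Otherwise we may assume that $R\in\mathcal V_k$, so that $s=\delta_k$. Vertex $t$ did not move at step $k$. Vertices $s-1$, $s$ and $s+1$ of $\mathcal P_{k-1}$ are the top-left corners of $R^{\rm r}$, $R^{\rm rc}$ and $R^{\rm c}$. Subtracting the inductive formulas for these rectangles gives
$$\mathbf 1[w_{k-1}(s-1)<t]=1-\beta,\qquad \mathbf 1[w_{k-1}(s)<t]=\alpha.$$
Hence $\nu_k(s,t)-\nu_{k-1}(s+1,t)$ equals $\alpha$ if $\epsilon_k=1$, and equals $1-\beta$ if $\epsilon_k=0$.

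By Lemma 4.1(a), $(\alpha,\beta)$ is $(1,0)$, $(0,1)$ or $(0,0)$. The difference is then $1$, $0$ or $1-\epsilon_k$, respectively. By Proposition 3.1, in each case it equals $1-(\operatorname{rk}R-\operatorname{rk}R^{\rm c})$. Adding the formula for $R^{\rm c}$ proves the lemma. ∎

**End of the proof of Theorem 1.** Let $s<s'<s+2n$, and apply Lemma 7.1 with $k=N$ and $t=s'-n$. The vertices of $\mathcal P_N$ have coordinate sum $-1$ or $0$, and those of $\mathcal Q_N$ have coordinate sum $n-2$ or $n-1$. Therefore
$$(a,b)=\bigl(-\lceil s/2\rceil,\ \lfloor s/2\rfloor\bigr),\qquad (a',b')=\bigl(n-1-\lfloor s'/2\rfloor,\ \lfloor (s'-1)/2\rfloor\bigr).$$
In particular $a\le a'$ and $b\le b'$. The columns of $R$ are the nodes with both stubs in the arc $s,\dots,s'-1$. The negatives of its row indices are the nodes with both stubs in the complementary arc $s'-2n,\dots,s-1$.

Let $g(h)\in(h,h+2n)$ represent the partner of stub $h$ in the strand matching. Lemma 7.1 and (N4) give
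$$\#\{h\ge s:f(h)<s'\}=\#\{h\ge s:g(h)<s'\}\qquad(s<s'<s+2n). \tag{9}$$
Taking $s'=s+1$ shows that $f(s)>s$ for all $s$. Since $f(f(s))=s+2n$, we also have $f(s)<s+2n$.

Subtracting (9) for $s+1$ from (9) for $s$ shows that, whenever $s+1<s'<s+2n$, we have $f(s)<s'$ exactly when $g(s)<s'$. Thus $f=g$, and the output is the strand matching. ∎
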